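\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Lbar}{\overline\Lambda}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of attainment for the Lieb--Oxford constants]
{A Short Proof of Attainment and Strict Monotonicity for the
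Fixed-Particle-Number Lieb--Oxford Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq1$ and $0<s<d$, let $\Lambda_N$ be the best constant in the Riesz
Lieb--Oxford inequality for $N$ particles. Rosenzweig proved that each
$\Lambda_N$ is attained and that $\Lambda_N<\Lambda_{N+1}$, using the theorem
of Di Marino and Lelotte that optimizers have compact support. We give a short,
self-contained proof of all three statements. We relax the problem by letting
particles sit at infinity, so that any nonzero weak limit of a normalized
maximizing sequence is an optimizer. One first-order inequality, obtained by
replacing a single particle, then shows that every relaxed optimizer has compact
support and exactly $N$ particles. The proof needs no profile decomposition, no
induction on $N$, and no Kantorovich duality.
\end{abstract}

\maketitle

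\section{Introduction}

\subsection{The problem and earlier results}

Fix an integer $d\geq1$ and an exponent $0<s<d$, and put $p:=1+s/d$. The Hartree
energy and the local energy of a density $\rho\geq0$ on $\R^d$ are
$\frac12D(\rho)$ and $\Lcal(\rho)$, where
\[
  D(\rho):=\iint\frac{\rho(x)\rho(y)}{|x-y|^s}\diff x\diff y,
  \qquad \Lcal(\rho):=\int\rho^p.
\]
Let $\Acal_N$ be the set of nonnegative $\rho\in L^1\cap L^p(\R^d)$ of mass $N$.
A \emph{plan} for $\rho\in\Acal_N$ is a symmetric probability measure on
$(\R^d)^N$ whose $N$ marginals add up to $\rho$. The least repulsion compatible
with $\rho$ is
\begin{equation}\label{eq:WN}
  \Wcal_N(\rho):=\min\Bigl\{\int\sum_{i<j}\frac1{|x_i-x_j|^s}\diff P:
  P\text{ is a plan for }\rho\Bigr\}.
\end{equation}
The minimum exists because the plans for $\rho$ form a weakly compact set on
which the cost is lower semicontinuous. We study the constants
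\begin{equation}\label{eq:LambdaN}
  \Lambda_N:=\sup_{\rho\in\Acal_N}
  \frac{\frac12D(\rho)-\Wcal_N(\rho)}{\Lcal(\rho)},
\end{equation}
and call $\rho\in\Acal_N$ an \emph{optimizer} if it realizes the supremum. The
Lieb--Oxford inequality says that $c_{\rm LO}:=\sup_N\Lambda_N$ is finite. It is
due to Lieb \cite{Lieb1979} and Lieb and Oxford \cite{LO} for $(s,d)=(1,3)$, and
\cite[Section~5.3]{LLS} surveys the general case.

In the Coulomb case, Lieb and Oxford showed that $\Lambda_1$ has a compactly
supported optimizer and that $\Lambda_N\leq\Lambda_{N+1}$
\cite[Appendices~A and~B]{LO}. The one-particle problem for general $s$ and $d$
was treated by Calvez, Carrillo, and Hoffmann \cite{CCH}. For $N\geq2$, Seidl,
Vuckovic, and Gori-Giorgi \cite{SVG} argued formally that an optimizer must have
compact support. Di Marino and Lelotte \cite{DML} proved this, by means of
Kantorovich duality and Lelotte's asymptotics for the dual potential
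\cite{Lelotte}. Building on their theorem, Rosenzweig \cite{Ros} established
existence and strict monotonicity for all $N$.

\subsection{Main result}

Our purpose is to give a simpler proof of \cite[Theorem~1.1]{Ros}, including the
part of it that is imported from \cite{DML}.

\begin{theorem}[Rosenzweig; Di Marino--Lelotte]\label{thm:main}
Suppose that $d\geq1$ and $0<s<d$. Then \eqref{eq:LambdaN} has an optimizer for
each $N\geq1$, all optimizers have compact support, and
\[
  0<\Lambda_1<\Lambda_2<\Lambda_3<\cdots.
\]
\end{theorem}

\subsection{Method of proof and comparison with earlier work}

We maximize the same quotient over random configurations of \emph{at most} $N$
particles, and denote the supremum by $\Lbar_N$. The theorem follows from two
statements, each proved directly for every $N$:
\begin{align}
  &\Lbar_N\text{ is attained;}\label{eq:A}\\
  &\text{every optimizer for $\Lbar_N$ has compact support and exactly $N$
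  particles.}\label{eq:B}
\end{align}
They give at once that $\Lambda_N=\Lbar_N$ is attained. They also give
$\Lambda_N<\Lambda_{N+1}$, since by \eqref{eq:B} a state with $N$ particles
cannot be optimal for $\Lbar_{N+1}$.

Statement \eqref{eq:A} is easy because the relaxed class is stable under
deleting particles. The part of a maximizing sequence outside a ball therefore
obeys the sharp inequality, and we can discard it without analyzing it.

For \eqref{eq:B} we use one variation, in which a particle or a vacancy is
replaced by a particle spread uniformly over a ball. Very large balls show that
the particle number is deterministic and that each particle is bound with an
energy at least $c>0$. This forces compact support. If there were a vacancy,
balls outside the support would show that almost all configurations generate the
same exterior potential, and this is impossible.

The proof in \cite{Ros} is an induction on $N$. It extracts countably many
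profiles from a maximizing sequence, completes the profiles of fluctuating
particle number by a two-scale construction, and passes from $N$ to $N+1$ with a
non-product coupling and the theorem of \cite{DML}. What we add is the
observation that, once $\Lbar_N$ is taken as the object of study, the profiles
are unnecessary and the other three steps reduce to the single inequality of
Lemma~\ref{lem:replace}.

Several ingredients are borrowed. Placing particles at infinity is the
relaxation of Bouchitt\'e, Buttazzo, Champion, and De Pascale \cite{BBCD}; it is
used for the profiles in \cite{Ros}, and the resulting states are
grand-canonical in the sense of \cite{DMLN}. The proof of \eqref{eq:A} follows
the strategy of Lieb and Brezis--Lieb \cite{Lieb1983,BL} for showing that a
nonzero weak limit is optimal, with a classical form of geometric localization
\cite{Lewin}. Testing with a widely spread particle goes back to Zhislin's
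binding argument \cite{Zhislin}, and the estimates in Lemma~\ref{lem:binding}
are close to \cite[Lemma~4.2]{Ros}. The potential $v$ in \eqref{eq:v}, the
comparison of the charges $N$ and $N-1$ at infinity, and the integrability
bootstrap in Lemma~\ref{lem:support} appear in \cite[Section~3]{DML}. The final
contradiction, in which exterior potentials determine the configuration and make
the density atomic, is the idea of \cite[Lemmas~6.2 and~6.3]{Ros}. We prove what
we need of each of these. Beyond basic measure theory, we quote only three facts
about convolutions from \cite{LL}, stated where they are used.

\subsection{Organization of the paper}

Section~\ref{sec:setup} sets up the relaxed problem. Statements \eqref{eq:A} and
\eqref{eq:B} are proved in Sections~\ref{sec:attain} and~\ref{sec:structure},
and Section~\ref{sec:conclusion} deduces Theorem~\ref{thm:main}.

\subsection{Statement on AI use}

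This paper, including its proofs, was written by an AI system. It has not been
refereed.

\section{The relaxed problem}\label{sec:setup}

\subsection{Estimates for the Hartree term}

We write $B_R$ for the open ball of radius $R$ about the origin and $q'$ for the
exponent conjugate to $q$, so that $p'=1+d/s$. For $f,g\geq0$ let
$U_g:=|\cdot|^{-s}*g$ and $D(f,g):=\int fU_g$. Given $\delta>0$, split the
kernel as
\[
  |x|^{-s}=k_\delta(x)+\ell_\delta(x),\qquad
  k_\delta(x):=|x|^{-s}\one_{B_\delta}(x).
\]
Then $k_\delta\in L^r$ for $1\leq r<d/s$, and $\ell_\delta\in L^{p'}$. Since
$1<p'/2<d/s$, the number $\varepsilon_\delta:=\norm{k_\delta}_{p'/2}$ is finite
and tends to $0$ with $\delta$. Young's inequality
$\int f\,(k*g)\leq\norm{f}_p\norm{k}_{p'/2}\norm{g}_p$ \cite[Theorem~4.2]{LL}
and H\"older's inequality give
\begin{equation}\label{eq:split}
  0\leq D(f,g)-\int f\,(\ell_\delta*g)
  \leq\varepsilon_\delta\norm{f}_p\norm{g}_p,
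  \qquad
  \sup_{\R^d}\,(\ell_\delta*g)\leq\norm{\ell_\delta}_{p'}\norm{g}_p.
\end{equation}
In particular,
\begin{equation}\label{eq:Dbound}
  D(f,g)\leq C_{s,d}\bigl(\norm{f}_1+\norm{f}_p\bigr)\norm{g}_p.
\end{equation}

\begin{lemma}[Local continuity]\label{lem:local}
Let $f_n,g_n\geq0$ converge weakly in $L^p$ to $f,g$, and let all $f_n$ vanish
outside one ball $B$. Then $D(f_n,g_n)\to D(f,g)$.
\end{lemma}

\begin{proof}
Since $\ell_\delta\in L^{p'}$, we have $\ell_\delta*g_n\to\ell_\delta*g$
pointwise and boundedly, hence in $L^{p'}(B)$. Thus
$\int f_n(\ell_\delta*g_n)\to\int f(\ell_\delta*g)$. By \eqref{eq:split}, the
remaining terms are $O(\varepsilon_\delta)$ uniformly in $n$. Let $\delta\to0$.
\end{proof}

\subsection{States with at most $N$ particles}

Let $X:=\R^d\cup\{\infty\}$ be the one-point compactification. In a
configuration $\bx=(x_1,\dots,x_N)\in X^N$, an index $i$ with $x_i=\infty$ is
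called \emph{vacant}, and $K(\bx)$ is the number of nonvacant indices.
\emph{Every function on $\R^d$ is given the value $0$ at $\infty$}, and
$|x-y|^{-s}:=0$ if $x$ or $y$ is $\infty$. For a Borel probability measure $P$
on $X^N$, define a measure $\rho_P$ on $\R^d$ and a cost $\Wcal(P)$ by
\[
  \int_{\R^d}\varphi\diff\rho_P:=\int\sum_{i=1}^N\varphi(x_i)\diff P,
  \qquad
  \Wcal(P):=\int\sum_{i<j}\frac1{|x_i-x_j|^s}\diff P.
\]
The mass of $\rho_P$ is $\E_PK\leq N$.

\begin{definition}[Relaxed problem]
We call $P$ a \emph{state} if $\rho_P$ has a density in $L^p$ and
$\Wcal(P)<\infty$. No symmetry is required. Set
\[
  \Lbar_N:=\sup\Bigl\{\frac{\frac12D(\rho_P)-\Wcal(P)}{\Lcal(\rho_P)}:
  P\text{ is a state on }X^N,\ \rho_P\neq0\Bigr\}.
\]
A state realizing this supremum is a \emph{relaxed optimizer}.
\end{definition}

Translations leave $D$, $\Wcal$, and $\Lcal$ unchanged, and a dilation of the
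configurations multiplies all three by the same factor. We may therefore
normalize $\Lcal(\rho_P)=1$, and \eqref{eq:Dbound} gives $\Lbar_N<\infty$. A
state with one particle has no cost, so $\Lbar_N>0$. For $\rho\in\Acal_N$, the
plan $(\rho/N)^{\otimes N}$ has finite cost by \eqref{eq:Dbound}. Hence a
minimizer in \eqref{eq:WN} is a state, and
\begin{equation}\label{eq:trivial}
  \Lambda_N\leq\Lbar_N.
\end{equation}
By the definition of $\Lbar_N$, every state satisfies
\begin{equation}\label{eq:deficit}
  \Fcal(P):=\Wcal(P)+\Lbar_N\Lcal(\rho_P)-\tfrac12D(\rho_P)\geq0.
\end{equation}
The relaxed optimizers are the states with $\rho_P\neq0$ and $\Fcal(P)=0$.

\section{Attainment of the relaxed constant}\label{sec:attain}

\begin{proposition}[Relaxed attainment]\label{prop:attain}
For every $N\geq1$ there is a relaxed optimizer.
\end{proposition}

\begin{proof}
Choose states $P_n$, with densities $\rho_n$, such that $\Lcal(\rho_n)=1$ and
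$\Fcal(P_n)\to0$.

\smallskip\noindent\emph{Step 1: a nonzero weak limit.}
For large $n$ we have $D(\rho_n)\geq\Lbar_N$. Fix $\delta$ with
$\varepsilon_\delta\leq\Lbar_N/2$. By \eqref{eq:split},
$\int\rho_n(\ell_\delta*\rho_n)\geq\Lbar_N/2$, so
$\ell_\delta*\rho_n\geq\Lbar_N/(2N)$ at some point. Translate $P_n$ so that this
point is the origin. Along a subsequence, $P_n$ converges weakly to a
probability measure $P$ on the compact space $X^N$, and $\rho_n$ converges
weakly in $L^p$ to some $\rho$. Testing with $\sum_i\varphi(x_i)$ for
$\varphi\in C_c(\R^d)$ shows that $\rho_P=\rho$. Moreover $\rho\neq0$, because
$\int\ell_\delta\rho=\lim\int\ell_\delta\rho_n\geq\Lbar_N/(2N)$.

\smallskip\noindent\emph{Step 2: the limit is optimal.}
Let $B=B_R$, and define $\Wcal_B$ like $\Wcal$, but counting only the pairs with
both particles in $B$. Since $B$ is open, the integrand of $\Wcal_B$ is lower
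semicontinuous on $X^N$. Let $P_n'$ be obtained from $P_n$ by sending every
particle in $B$ to $\infty$. This is a state with density $\rho_n\one_{B^c}$,
and $\Wcal(P_n)\geq\Wcal(P_n')+\Wcal_B(P_n)$. We also have
\[
  D(\rho_n)-D(\rho_n\one_{B^c})=D(\rho_n\one_B,\rho_n+\rho_n\one_{B^c}).
\]
As $\Fcal(P_n')\geq0$, it follows that
\[
  \Fcal(P_n)\geq\Fcal(P_n)-\Fcal(P_n')
  \geq\Wcal_B(P_n)+\Lbar_N\int_B\rho_n^p
  -\tfrac12D(\rho_n\one_B,\rho_n+\rho_n\one_{B^c}).
\]
The first two terms on the right are weakly lower semicontinuous, and the third
converges by Lemma~\ref{lem:local}. Therefore
\[
  \Wcal_B(P)+\Lbar_N\int_B\rho^p
  \leq\tfrac12D(\rho)-\tfrac12D(\rho\one_{B^c})\leq\tfrac12D(\rho).
\]
Let $R\to\infty$. By monotone convergence, $P$ is a state and $\Fcal(P)\leq0$.
In view of \eqref{eq:deficit}, it is a relaxed optimizer.
\end{proof}

\section{Relaxed optimizers have exactly $N$ particles}\label{sec:structure}

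In this section $P$ is an arbitrary relaxed optimizer, $\rho$ is a Borel
representative of its density, and $m:=\int\rho=\E_PK\in(0,N]$. ``Almost
surely'' refers to $P$. Set
\begin{equation}\label{eq:v}
  v:=U_\rho-p\Lbar_N\rho^{s/d}\quad\text{on }\R^d,\qquad v(\infty)=0.
\end{equation}
By \eqref{eq:Dbound} and H\"older's inequality, $vf$ is integrable for every
$f\in L^1\cap L^p$.

\subsection{Replacing one particle}

The next lemma is the only place where the optimality of $P$ is used. It applies
to vacant and nonvacant indices alike.

\begin{lemma}[Replacement inequality]\label{lem:replace}
Let $\nu$ be the uniform probability density on a ball in $\R^d$. Almost surely,
for every index $i$,
\begin{equation}\label{eq:replace}
  v(x_i)+\sum_{j\neq i}U_\nu(x_j)\geq\int v\nu.
\end{equation}
\end{lemma}

\begin{proof}
For any state $Q$, the function $t\mapsto\Fcal((1-t)P+tQ)$ is nonnegative on
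$[0,1]$ and vanishes at $0$. Its right derivative at $0$ is thus nonnegative:
\begin{equation}\label{eq:EL}
  \Wcal(Q)-\Wcal(P)-\int v\,(\rho_Q-\rho)\geq0.
\end{equation}
Here the local term is differentiated by dominated convergence, using
$\rho,\rho_Q\in L^p$.

Fix $i$ and a Borel set $A\subset X^N$. Draw $\bx$ from $P$ and, if $\bx\in A$,
replace $x_i$ by an independent point with density $\nu$. Let $Q$ be the law of
the result. Then $\rho_Q\leq\rho+\nu$, and
\[
  \Wcal(Q)-\Wcal(P)\leq\int_A\sum_{j\neq i}U_\nu(x_j)\diff P,
  \qquad
  \int v\,(\rho_Q-\rho)=\int_A\Bigl(\int v\nu-v(x_i)\Bigr)\diff P.
\]
In the first relation we dropped the nonnegative interactions of the old point
$x_i$. Since $U_\nu$ is bounded, $Q$ is a state. By \eqref{eq:EL}, the left side
of \eqref{eq:replace} minus the right side has nonnegative integral over $A$. As
$A$ is arbitrary, the lemma follows.
\end{proof}

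\subsection{The particle number does not fluctuate}

Seen from far away, the attraction $v$ carries the charge $m$. A particle that
has fewer than $m$ companions is therefore strictly bound.

\begin{lemma}[Binding]\label{lem:binding}
We have $K=m$ almost surely. Moreover, there is $c>0$ such that $v\geq c$ almost
everywhere on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Let $\nu_R:=\one_{B_R}/|B_R|$ and $\kappa:=U_{\nu_1}(0)\in(0,\infty)$. Among
balls of radius $R$, the centered one maximizes the integral of $|y|^{-s}$, so
\begin{equation}\label{eq:Unu}
  U_{\nu_R}\leq U_{\nu_R}(0)=\kappa R^{-s}.
\end{equation}
By Fatou's lemma,
\[
  \liminf_{R\to\infty}R^s\int U_\rho\,\nu_R
  =\liminf_{R\to\infty}\iint\frac{\rho(x)\nu_1(y)}{|y-x/R|^s}\diff x\diff y
  \geq\kappa m.
\]
For any $M>0$, Jensen's inequality for the concave function $t^{s/d}$, applied
to $\rho\one_{B_M^c}$, gives
\[
  R^s\int\rho^{s/d}\nu_R
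  \leq\frac{R^{s-d}}{|B_1|}\int_{B_M}\rho^{s/d}
  +\Bigl(\frac1{|B_1|}\int_{B_M^c}\rho\Bigr)^{s/d}.
\]
Letting $R\to\infty$ and then $M\to\infty$, we see that the left side tends to
$0$. Hence $\liminf_{R\to\infty}R^s\int v\nu_R\geq\kappa m$.

Let $k$ be the largest integer strictly less than $m$, and fix $R$ so large that
\[
  c:=\int v\nu_R-k\kappa R^{-s}>0.
\]
By \eqref{eq:replace} and \eqref{eq:Unu}, almost surely and for every $i$,
\begin{equation}\label{eq:bound}
  \#\{j\neq i:x_j\neq\infty\}<m\quad\Longrightarrow\quad v(x_i)\geq c.
\end{equation}
A configuration with $K<m\leq N$ has a vacant index, at which \eqref{eq:bound}
would read $0\geq c$. So $K\geq m$ almost surely, and $\E_PK=m$ forces $K=m$
almost surely. Each particle now has $m-1$ companions, so \eqref{eq:bound} holds
with its hypothesis satisfied at every nonvacant index. Thus
$\int_{\{v<c\}}\rho=0$.
\end{proof}

\subsection{Compact support}

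\begin{lemma}[Compact support]\label{lem:support}
The density $\rho$ is bounded and compactly supported.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:binding} says that
\begin{equation}\label{eq:pointwise}
  c+p\Lbar_N\rho^{s/d}\leq U_\rho
  \quad\text{almost everywhere on }\{\rho>0\}.
\end{equation}
It therefore suffices to show that $U_\rho$ is bounded and tends to $0$ at
infinity.

The Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL} states that if
$\rho\in L^q$ with $0<1/q'<s/d$, then $U_\rho\in L^t$ with $1/t=s/d-1/q'$. Since
$\rho\leq CU_\rho^{d/s}$ by \eqref{eq:pointwise}, we then have $\rho\in L^r$
with $r=ts/d$, that is,
\[
  \frac1{r'}=\frac ds\cdot\frac1{q'}.
\]
Start from any $q\in(1,p]$ for which $1/q'$ is not an integer power of $s/d$.
After finitely many such steps we reach an exponent $q$ with $\rho\in L^q$ and
$s/d<1/q'<1$. For this exponent $k_1\in L^{q'}$. The convolution of an $L^q$
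function with an $L^{q'}$ function, $1<q<\infty$, is continuous and tends to $0$
at infinity \cite[Lemma~2.20]{LL}. This applies to both terms of
$U_\rho=k_1*\rho+\ell_1*\rho$, the second with the exponents $p$ and $p'$.
\end{proof}

\subsection{Exclusion of vacancies}

\begin{proposition}[No vacancies]\label{prop:full}
We have $m=N$. Thus $P$ is concentrated on $(\R^d)^N$.
\end{proposition}

\begin{proof}
Suppose that $m<N$. By Lemma~\ref{lem:binding}, almost every configuration has a
vacant index. Choose $M$ with $\supp\rho\subset B_M$, and let
$\Omega:=\{|y|>M\}$. The measure $\mu_\bx:=\sum_{x_j\neq\infty}\delta_{x_j}$ is
almost surely supported in $B_M$, and its expectation is $\rho$. Write
$U_\bx(y):=\sum_j|y-x_j|^{-s}$ for its potential.

\smallskip\noindent\emph{Step 1: the exterior potential is deterministic.}
Let $\nu$ be uniform on a ball contained in $\Omega$, where $v=U_\rho$. At a
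vacant index, \eqref{eq:replace} becomes
\[
  \int U_\bx\,\nu\geq\int U_\rho\,\nu\quad\text{almost surely.}
\]
The right side is the expectation of the left side, so equality holds almost
surely. Apply this to the countably many balls in $\Omega$ with rational center
and radius. Since $U_\bx$ and $U_\rho$ are continuous on $\Omega$, there is a
set $G\subset X^N$ of full measure such that $\supp\mu_\bx\subset B_M$ and
$U_\bx=U_\rho$ on $\Omega$ for all $\bx\in G$.

\smallskip\noindent\emph{Step 2: the configuration is deterministic.}
Suppose that $\mu_\bx\neq\mu_{\bx'}$ for some $\bx,\bx'\in G$. Write
$\mu_\bx-\mu_{\bx'}=\sum_l a_l\delta_{z_l}$, with distinct points $z_l$, nonzero
coefficients $a_l$, and $|z_1|$ maximal. Take a unit vector $e$ with
$z_1=|z_1|e$. The function
\[
  t\longmapsto\sum_l\frac{a_l}{|te-z_l|^s}
\]
is real analytic on $(|z_1|,\infty)$ and vanishes for $t>M$, so it vanishes on
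the whole interval. But as $t\downarrow|z_1|$, its first term blows up while the
others stay bounded, a contradiction.

Hence $\mu_\bx$ is the same for all $\bx\in G$, and its expectation $\rho$ is a
finite sum of point masses. This is impossible for a nonzero function in $L^p$.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:conclusion}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the relaxed optimizer given by Proposition~\ref{prop:attain}. By
Proposition~\ref{prop:full}, $\rho_P\in\Acal_N$, and the symmetrization of $P$
is a plan for $\rho_P$ with cost $\Wcal(P)$. Together with \eqref{eq:trivial},
this gives
\[
  \Lambda_N\leq\Lbar_N=\frac{\frac12D(\rho_P)-\Wcal(P)}{\Lcal(\rho_P)}
  \leq\frac{\frac12D(\rho_P)-\Wcal_N(\rho_P)}{\Lcal(\rho_P)}\leq\Lambda_N.
\]
So $\Lambda_N=\Lbar_N>0$, and $\rho_P$ is an optimizer.

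If $\rho$ is any optimizer, then a minimizing plan in \eqref{eq:WN} is a relaxed
optimizer, because $\Lambda_N=\Lbar_N$. By Lemma~\ref{lem:support}, $\rho$ has
compact support.

Finally, $P\otimes\delta_\infty$ is a state on $X^{N+1}$ with the same density
and cost as $P$, so its quotient is $\Lambda_N$. It has a vacancy, so by
Proposition~\ref{prop:full}, applied with $N+1$ in place of $N$, it is not a
relaxed optimizer. Therefore $\Lambda_N<\Lbar_{N+1}=\Lambda_{N+1}$.
\end{proof}

\subsection{Consequences and outlook}

As noted in \cite{Ros}, strict monotonicity implies that $\Lambda_N<c_{\rm LO}$
for every $N$. The proof above also shows that every optimizer is bounded, and
that the Lieb--Oxford inequality with constant $\Lambda_N$ holds for all states
with at most $N$ particles. It is strict for every such state with
$0<\int\rho_P<N$.

Like the original proof, ours gives no lower bound for
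$\Lambda_{N+1}-\Lambda_N$, because the last step rests on analytic continuation.
An explicit bound by this route would require a quantitative form of
Proposition~\ref{prop:full}, showing how much the exterior potential of a random
configuration must fluctuate when its density is bounded.

\end{document}
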